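\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\Gb}{{\overline G}}
\newcommand{\tH}{\tau_{\rm H}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Exact Statistics of Chaotic Eigenfunctions in a Lorentzian Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chaotic eigenfunctions have been conjectured to be gaussian fields whose
covariance, at all distances, is the imaginary part of the averaged Green's
function. When the average is over a lorentzian random matrix, we find their
distribution exactly, for any hamiltonian and any value of $\hbar$: it is the
conjectured gaussian, weighted by the squared norm and then normalized. A
similar formula holds for any number of nearly degenerate levels. In the
semiclassical limit we then prove a large deviation principle for the
phase-space density of an eigenfunction, with a classical rate function in
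closed form. We also obtain the probability of a macroscopic scar, and the
third moment and the tails of the diagonal matrix elements of observables.
\end{abstract}

\maketitle

The subject of this paper is the probability distribution of an entire energy
eigenfunction of a classically chaotic system. Berry \cite{berry} proposed
that such an eigenfunction behaves like a gaussian random field $\phi$,
\begin{equation}
P(\phi)\propto\exp\left[-\frac{\beta}{2}\,\phi^\dagger C^{-1}\phi\right] ,
\label{gauss}
\end{equation}
which is real ($\beta=1$) when there is time-reversal symmetry and complex
($\beta=2$) otherwise. His choice of covariance is adequate only at short
distances. Hortikar and Srednicki \cite{hs,sred} argued that at all distances
one should take
\begin{equation}
C=\frac{\Gb^\dagger-\Gb}{2\pi i\bar\rho}\; .
\label{cov}
\end{equation}
Here $\Gb$ is the Green's function at energy $E$, averaged over a weak random
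perturbation which is switched off after $\hbar\to0$, and the mean density of
states $\bar\rho$ makes $\Tr C=1$. Using the diagonal approximation for sums
over classical paths, they recovered from eqs.~(\ref{gauss}) and (\ref{cov})
the semiclassical variances of the matrix elements of observables
\cite{fp,eck}.

This proposal has since been examined in several ways. Gornyi and Mirlin
\cite{gm} pointed out that it conflicts with normalization. For a smooth
random potential, they found from the ballistic sigma model that it holds
within a mean free path and fails beyond. Urbina and Richter \cite{ur} took a
gaussian ansatz as their starting point, built normalization into it, and
recovered sigma-model results. For a fixed matrix plus a Wigner matrix,
finitely many components of an eigenvector become gaussian in the limit of
large size \cite{benigni,mv}, and so do diagonal matrix elements \cite{cehk}.
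The occupations of a whole eigenvector of the Rosenzweig--Porter model have
recently been studied through its Kac--Rice law \cite{fss}. Large fluctuations
of eigenfunctions have been treated by saddle points of the diffusive sigma
model \cite{mirlin}, and, for the overlap with a single wave packet, by the
theory of scars \cite{heller,kaplan}.

These results do not tell us what should replace eq.~(\ref{gauss}) for the
whole eigenfunction, or how the classical motion controls its macroscopic
fluctuations. I will answer both questions for one kind of random
perturbation. The main results are the exact distribution, eq.~(\ref{exact}),
and the probability of an arbitrary phase-space density, eq.~(\ref{rate}).
Neither relies on a gaussian hypothesis, a sigma model, or the diagonal
approximation.

Let $H_0$ be any self-adjoint hamiltonian with discrete spectrum, and let $B$
be any one-to-one linear map from $\mathbb C^M$ into the Hilbert space. For
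$\beta=1$ both are real. We take
\begin{equation}
H=H_0+BLB^\dagger ,\qquad P(L)\propto\det(1+L^2)^{-\kappa_M},\qquad
\kappa_n\equiv1+\tfrac12\beta(n-1) ,
\label{model}
\end{equation}
where $L$ is a real symmetric ($\beta=1$) or hermitian ($\beta=2$) $M\times M$
matrix. The columns of $B$ may be spread over the system or confined to a
small region. The matrix $L$ belongs to the lorentzian ensemble, whose
following properties are standard \cite{hua,brouwer}. The matrix
$U=(L-i)/(L+i)$ belongs to Dyson's circular ensemble, so its distribution is
unchanged by $U\to\Omega U\Omega$ for any fixed unitary $\Omega$ (symmetric, if
$\beta=1$). The eigenvectors of $L$ are uniformly distributed and independent
of the eigenvalues. The reciprocals $y_j$ of the eigenvalues have the density
\begin{equation}
P(y)\propto\prod_{i<j}|y_i-y_j|^\beta\prod_j(1+y_j^2)^{-\kappa_M} .
\label{ydist}
\end{equation}
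As in Lloyd's model \cite{lloyd}, the average of $G(z)=(z-H)^{-1}$ for
$\mathop{\rm Im}z>0$ will turn out to be
\begin{equation}
\Gb(z)=(z-H_0+iBB^\dagger)^{-1} .
\label{gbar}
\end{equation}
We fix a real $E$ at which this inverse exists; that is, $B^\dagger$
annihilates no eigenfunction of $H_0$ with energy $E$. Then $C$ is defined by
eq.~(\ref{cov}).

Let $F$ be a bounded continuous functional of $n\le M$ normalized states which
does not depend on their phases. Its expected value for $n$ eigenfunctions at
energy $E$ is
\begin{equation}
\langle F\rangle=\lim_{\delta\to0}\;
\overline{{\textstyle\sum'}F(\psi_{\alpha_1},\ldots,\psi_{\alpha_n})}
\Big/\;\overline{{\textstyle\sum'}1}\; ,
\label{def}
\end{equation}
where the bar is the average over $L$, and the sums run over ordered
$n$-tuples of distinct levels of $H$ in $[E-\delta,E+\delta]$.

Our first result is the following.
{\em Let $\Phi=(\phi_1,\ldots,\phi_n)$ consist of independent gaussian fields
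with covariance (\ref{cov}), and let $\EE$ denote the average over them. Then}
\begin{equation}
\langle F\rangle=
\frac{\EE\big[\det(\Phi^\dagger\Phi)^{\kappa_n}\,
      F\big(\Phi(\Phi^\dagger\Phi)^{-1/2}\big)\big]}
     {\EE\big[\det(\Phi^\dagger\Phi)^{\kappa_n}\big]}\; .
\label{exact}
\end{equation}
{\em In particular, for a single eigenfunction,}
\begin{equation}
\langle F(\psi)\rangle=\EE\big[\,\|\phi\|^2\,F(\phi/\|\phi\|)\big] .
\label{one}
\end{equation}

Thus eq.~(\ref{gauss}) is exactly right for quantities which are homogeneous
of degree two in $\psi$, and these determine all the others. The distribution
(\ref{one}) is known in quantum information theory and statistical mechanics
as the Scrooge or GAP measure \cite{jrw,gltz}. Since $\|\phi\|^2$ has mean one
and variance $(2/\beta)\Tr C^2$, the probabilities of any event for $\psi$ and
for $\phi/\|\phi\|$ differ by at most
\begin{equation}
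\tfrac12\EE\big|\|\phi\|^2-1\big|\le\big(\Tr C^2/2\beta\big)^{1/2} .
\label{tv}
\end{equation}
The event may involve any number of points at any separations. In contrast to
the case of a smooth random potential \cite{gm}, nothing breaks down at the
mean free path.

To derive eq.~(\ref{exact}), we first show that $G(E)$ is itself a lorentzian
matrix. This is a version of the stability of the ensemble under fractional
linear maps \cite{hua,brouwer}. Take eq.~(\ref{gbar}) as the definition of
$\Gb$, and let $S=1-2iB^\dagger\Gb B$. We have
$G^{-1}=\Gb^{-1}-B(L+i)B^\dagger$ and
$(L+i)^{-1}-B^\dagger\Gb B=(S-U)/2i$, and therefore
\begin{equation}
G=\Gb+2i\,\Gb B\,(S-U)^{-1}B^\dagger\Gb\; .
\label{wood}
\end{equation}
Direct multiplication gives
$1-S^\dagger S=4(\mathop{\rm Im}z)\,B^\dagger\Gb^\dagger\Gb B$. For
$\mathop{\rm Im}z>0$ we thus have $\|S\|<1$, and can expand $(S-U)^{-1}$ in
powers of $U^{-1}$. Every term averages to zero, because the overall phase of
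$U$ is uniformly distributed. So $\Gb$ is indeed the average of $G$.

At $z=E$ the matrix $S$ is unitary. Choose a square root $S^{1/2}$ which is a
polynomial in $S$, and put $X=\Gb BS^{-1/2}$. From
$\Gb^\dagger-\Gb=2i\,\Gb BB^\dagger\Gb^\dagger$ we get
\begin{equation}
XX^\dagger=\pi\bar\rho\,C ,\qquad \Gb^\dagger B=\Gb BS^{-1} .
\label{xx}
\end{equation}
For $\beta=1$ both $\Gb$ and $S^{1/2}$ are symmetric, so the complex conjugate
of $X$ is $\Gb^\dagger BS^{1/2}=X$. Now $U'=S^{-1/2}US^{-1/2}$ has the same
distribution as $U$, and so $2i(1-U')^{-1}=L'+i$ with $L'$ lorentzian. Since
$B^\dagger\Gb=S^{1/2}X^\dagger$, eq.~(\ref{wood}) becomes
\begin{equation}
G(E)=\Gb+X(L'+i)X^\dagger=\tfrac12(\Gb+\Gb^\dagger)+XL'X^\dagger .
\label{cauchy}
\end{equation}

The levels counted in eq.~(\ref{def}) correspond to the eigenvalues of
$\delta\,G(E)$ with modulus at least one. Let $y_j$ be the reciprocal
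eigenvalues of $L'$, and call $y_j$ small if $|y_j|\le2\|X\|^2\delta$. For
$\delta\|\Gb\|<1/2$, deleting the small $y_j$ from eq.~(\ref{cauchy}) reduces
the norm of $\delta\,G(E)$ below one. Hence the number of levels counted is at
most the number of small $y_j$. By eq.~(\ref{ydist}), the probability of more
than $n$ small ones is $o(\delta^{n\kappa_n})$. The sums in eq.~(\ref{def})
have at most $M^n$ terms, so to order $\delta^{n\kappa_n}$ we may suppose that
exactly $n$ are small.

Write these as $y_j=\delta\xi_j$, $j\le n$, and collect their eigenvectors in
an $M\times n$ matrix $O$. With everything else fixed,
\begin{equation}
\lim_{\delta\to0}\delta\,G(E)=Y\xi^{-1}Y^\dagger ,\qquad Y=XO ,\qquad
\xi=\mathop{\rm diag}(\xi_1,\ldots,\xi_n) ,
\label{lim}
\end{equation}
in norm. Almost surely the nonzero eigenvalues of the limit are simple and
differ from $\pm1$, so the sums converge too. The measure (\ref{ydist})
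becomes $\delta^{n\kappa_n}\prod_{i<j}|\xi_i-\xi_j|^\beta\,d^n\xi$ times a
density for the other $y_j$. That density is bounded by a multiple of
$\prod_{j>n}(1+y_j^2)^{-1}$, and its limit is independent of $\xi$. Dominated
convergence therefore applies. Because the distribution of $O$ is unchanged by
rotations on the right, we may then let $\xi$ range over all real symmetric or
hermitian $n\times n$ matrices, with the flat measure $d\xi$.

Next put $N=Y^\dagger Y$, $\Psi=YN^{-1/2}$ and $\xi=N^{1/2}hN^{1/2}$. Then
\begin{equation}
Y\xi^{-1}Y^\dagger=\Psi h^{-1}\Psi^\dagger ,\qquad
d\xi=(\det N)^{\kappa_n}\,dh .
\end{equation}
All $n$ levels are counted when $\|h\|\le1$, and the eigenvectors of $h$ are
uniformly distributed. So the eigenfunctions form a uniformly random
orthonormal basis of the range of $Y$, with $O$ weighted by
$(\det N)^{\kappa_n}$.

The right side of eq.~(\ref{exact}) describes the same distribution. By
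eq.~(\ref{xx}) we can write $\Phi=(\pi\bar\rho)^{-1/2}XZ$, where $Z$ is a
standard gaussian $M\times n$ matrix. In its polar decomposition $Z=OT$, the
factor $O$ is uniform and independent of $T$. The range of $\Phi$ is that of
$Y$, and $\det\Phi^\dagger\Phi\propto\det N\det T^2$, so the average over $T$
cancels in the distribution of the range. Within the range, the basis
$\Phi(\Phi^\dagger\Phi)^{-1/2}$ is uniform, since rotations of $Z$ on the
right preserve both the gaussian measure and the weight. This proves
eq.~(\ref{exact}).

The example of most interest is a weak perturbation spread over the energy
surface. From now on $H_0$ is a Schr\"odinger operator on a closed manifold of
dimension $f\ge2$, with smooth scalar and vector potentials (the latter zero if
$\beta=1$). We assume that the classical energy surface $\Sigma$ is connected
and contains no equilibrium point, and that its periodic orbits have measure
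zero. The last condition holds whenever the motion is ergodic. We write $x_t$
for the trajectory starting at $x\in\Sigma$, $a_t(x)=a(x_t)$ for an evolved
function, $\dot a$ for its derivative along the flow, $\mu$ for the normalized
Liouville measure, and $\mu(a)=\int a\,d\mu$. The Heisenberg time
$\tH\propto\hbar^{1-f}$ is $2\pi\hbar$ times the Weyl density of states.

Let $\Pi$ project onto $|H_0-E|\le\hbar^{1/2}$, in fixed classical units, and
choose $BB^\dagger=\hbar\gamma\Pi$ with $\gamma>0$. On the range of $\Pi$,
\begin{equation}
C=\frac{K_0^{-1}}{\Tr K_0^{-1}}\; ,\qquad K_0=D^2+\gamma^2 ,\qquad
D=\frac{H_0-E}{\hbar}\; .
\label{k0}
\end{equation}
By eq.~(\ref{gbar}), the averaged propagator there is
$e^{-\gamma|t|}e^{-iH_0t/\hbar}$. The mean square distance between the
perturbed and unperturbed evolutions of a state is thus at most $2\gamma|t|$.
We take $\hbar\to0$ at fixed $\gamma$. Letting $\gamma\to0$ afterwards is the
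prescription of ref.~\cite{sred}.

The Husimi function of a normalized state $\psi$ in the range of $\Pi$ is
concentrated near $\Sigma$. Projecting it onto $\Sigma$ gives a probability
measure, $\nu_\psi(a)=\psi^\dagger\hat a\psi$. All we need to know is that the
map $a\mapsto\hat a$ is linear and positive, that $\hat1=1$, and that
$\|\hat a-\Pi A\Pi\|\to0$ for any smooth observable $A$ whose symbol equals $a$
on $\Sigma$. For $\beta=1$ the construction is chosen to respect time
reversal. Then $\nu_\psi$ is even in the momentum, and in this case all
measures, observables $a$ and potentials $V$ below are understood to be even.

We will use three standard semiclassical theorems. (i) Up to errors of order
$\hbar$ in norm, products of observables correspond to products of symbols,
$i[D,A]$ to $\dot a$, and $e^{iDt}Ae^{-iDt}$ to $a_t$ for bounded $t$
\cite{zworski}. (ii) Any interval of length $\hbar$ near $E$ contains $O(\tH)$
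levels of $H_0$ \cite{ds}. (iii) If the periodic orbits have measure zero, and
the Fourier transform of $\chi$ is smooth with compact support, then
$\tH^{-1}\Tr A\chi(D)\to\mu(a)\int\chi(\omega)\,d\omega/2\pi$
\cite{dg,hmr,ds}.

For $k>0$ and $r=\Pi(D^2+k^2)^{-1}$, these imply
\begin{equation}
\frac1\tH\Tr\,\hat a^{(0)}r\,\hat a^{(1)}r\cdots\hat a^{(n)}r\;\to\;
\int d\mu(x)\int dt_1\cdots dt_n\prod_{j=0}^n
a^{(j)}(x_{t_j})\,\frac{e^{-k|t_{j+1}-t_j|}}{2k}\; ,
\label{trace}
\end{equation}
where $t_0=t_{n+1}=0$. Indeed, choose $\chi$ as in (iii) with
$\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|\chi(\omega)-(\omega^2+k^2)^{-1}|<\epsilon$.
By (ii), $\Pi\chi(D)-r$ has norm $O(\epsilon)$ and trace norm
$O(\epsilon\tH)$, so replacing $r$ by $\Pi\chi(D)$ changes the left side by
$O(\epsilon)$. The right side is the averaged diagonal kernel of the analogous
product on the $t$ axis. It also changes by $O(\epsilon)$, since the two
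functions of $\omega$ are close in $L^1$, $L^2$ and $L^\infty$. The factors
$\Pi$ can now be dropped, because $\chi$ decreases rapidly. Write each factor
$\chi(D)$ but the last as a Fourier integral, and move the exponentials to the
right. Applying (i) to the product of evolved observables, and then (iii) to
$e^{iDt_n}\chi(D)$, gives eq.~(\ref{trace}).

In particular $\Tr K_0^{-1}\sim\tH/2\gamma$, $\|C\|=O(1/\tH)$, and
$\Tr C^2\sim1/\gamma\tH$. The bound (\ref{tv}) is then of order
$\hbar^{(f-1)/2}$.

We can now compute the statistics of matrix elements. Take $\mu(a)=0$, and
subtract from $A$ the constant $\Tr AC=o(1)$, so that
$\langle A_{\alpha\alpha}\rangle=0$. For $\alpha\ne\alpha'$ we use
eq.~(\ref{def}) with $n=2$. Then
\begin{align}
\lim_{\hbar\to0}\tH\langle|A_{\alpha\alpha'}|^2\rangle
&=\frac\beta2\lim_{\hbar\to0}\tH\langle A_{\alpha\alpha}^2\rangle
=\int dt\;e^{-2\gamma|t|}\,\mu(a\,a_t)\; ,
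\label{second}\\
\lim_{\hbar\to0}\tH^2\langle A_{\alpha\alpha}^3\rangle
&=\frac8{\beta^2}\int dt\,dt'\;
e^{-\gamma(|t|+|t'|+|t-t'|)}\,\mu(a\,a_t\,a_{t'})\; .
\label{third}
\end{align}
If the classical correlation functions are absolutely integrable, the
exponentials disappear as $\gamma\to0$. Eq.~(\ref{second}) then agrees with
the zero-frequency formulas of refs.~\cite{sred,fp,eck}, and serves as a
check. Eq.~(\ref{third}) has the scaling anticipated on general grounds by
Foini and Kurchan \cite{fk}, and supplies the classical coefficient.

To obtain these formulas, note that the $j$th cumulant of
$\zeta=\phi^\dagger A\phi$ is $(j-1)!\,(2/\beta)^{j-1}\Tr(AC)^j$. Likewise,
joint cumulants of order $j$ of the entries of $\Phi^\dagger A\Phi$ and
$\Phi^\dagger\Phi-1$ are $O(\tH^{1-j})$. These entries have mean zero, so they
are $O(\tH^{-1/2})$ in every $L^p$ norm. The event
$\|\Phi^\dagger\Phi-1\|>1/2$ therefore contributes less than any power of
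$1/\tH$, and outside it we may expand eq.~(\ref{exact}). At leading order,
$\langle|A_{\alpha\alpha'}|^2\rangle$ is $\Tr(AC)^2$ and
$\langle A_{\alpha\alpha}^2\rangle$ is $(2/\beta)\Tr(AC)^2$. With
$\eta=\|\phi\|^2-1$ we also get
\begin{equation}
\langle A_{\alpha\alpha}^3\rangle=\EE\,\frac{\zeta^3}{(1+\eta)^2}
=\EE\zeta^3-6\,\EE\zeta^2\;\EE\zeta\eta+O(\tH^{-5/2}) .
\end{equation}
Here $\EE\zeta\eta=(2/\beta)\Tr AC^2$ is $o(1/\tH)$, by eq.~(\ref{trace}) and
$\mu(a)=0$. Evaluating the remaining traces with eq.~(\ref{trace}) gives
eqs.~(\ref{second}) and (\ref{third}).

Low moments say nothing about fluctuations of order one. These are the subject
of our second result. For a finite positive measure $\nu$ on $\Sigma$, let $w$
be the density of its absolutely continuous part with respect to $\mu$, and
define
\begin{equation}
{\cal F}(\nu)=\sup_u\,\nu(-\dot u-u^2) ,\qquad
{\cal R}(\nu)=\int\frac{d\mu}{w}\; ,
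\label{fr}
\end{equation}
where $u$ runs over smooth real functions. Either quantity may be infinite. If
$\nu=w\mu$ with $w$ smooth and positive, integration by parts gives
${\cal F}=\mu(\dot w^2/4w)$. Thus $4{\cal F}$ is the Fisher information along
the flow.

{\em As $\hbar\to0$, the phase-space measure $\nu_\psi$ of an eigenfunction at
energy $E$ obeys a large deviation principle with speed
$\lambda=\beta\tH/2$ and rate function}
\begin{equation}
I(\nu)=\sqrt{\big[\gamma^2+{\cal F}(\nu)\big]\,{\cal R}(\nu)}\;-\;\gamma\; .
\label{rate}
\end{equation}
{\em That is,
$\limsup\lambda^{-1}\ln{\rm Prob}(\nu_\psi\in{\cal S})\le-\inf_{\cal S}I$ for
every weakly closed set ${\cal S}$ of probability measures, and
$\liminf\lambda^{-1}\ln{\rm Prob}(\nu_\psi\in{\cal S})\ge-\inf_{\cal S}I$ for
every weakly open one.}

Let us see what this says before deriving it. For $w=1+\epsilon$ with
$\epsilon$ small, $I\simeq\mu(4\gamma^2\epsilon^2+\dot\epsilon^2)/8\gamma$.
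This quadratic form corresponds to the covariance $e^{-2\gamma|t|}$ of
eq.~(\ref{second}). The variance formula therefore describes the curvature of
$I$ at its minimum.

Far from the minimum the behavior is quite different. By scaling $u$ in
eq.~(\ref{fr}), we see that ${\cal F}(\nu)=0$ exactly when $\nu$ is invariant
under the flow. Suppose the flow is ergodic. Then an invariant probability
measure has the form $(1-p)\mu+p\nu_{\rm s}$ with $\nu_{\rm s}$ singular, and
\begin{equation}
I=\gamma\left[\frac1{\sqrt{1-p}}-1\right] .
\label{scar}
\end{equation}
When $\nu_{\rm s}$ lives on a periodic orbit, this is the rate for a scar
carrying a fraction $p$ of the total probability. It does not depend on the
period or the stability of the orbit, and it is infinite for $p=1$.

Since $A_{\alpha\alpha}-\nu_\psi(a)\to0$ uniformly in $\psi$, the diagonal
matrix element obeys a large deviation principle with rate
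$I_A(s)=\min\{I(\nu):\nu(a)=s\}$. Let $a_+$ be the largest average of $a$ over
invariant probability measures, attained at $\nu_+$. For an ergodic flow,
\begin{equation}
\lim_{\gamma\to0}\frac{I_A(s)}\gamma=\frac1{\sqrt{1-s/a_+}}-1 ,
\qquad 0\le s<a_+ .
\label{tail}
\end{equation}
The choice $\nu=(1-p)\mu+p\nu_+$ with $p=s/a_+$ shows that the right side is an
upper bound for every $\gamma$. Since ${\cal R}\ge1$ by Jensen's inequality,
the minimizers must then have ${\cal F}=O(\gamma^2)$. Both ${\cal F}$ and
${\cal R}$ are lower semicontinuous, by eq.~(\ref{fr}) and eq.~(\ref{dual})
below. Any weak limit of minimizers is therefore invariant. Its singular
weight must be at least $s/a_+$, which gives the matching lower bound. A
gaussian with the variance (\ref{second}) would have a rate that stays positive
as $\gamma\to0$, when correlations are integrable. The true tails are much
heavier, and they are produced by concentration on exceptional orbits.

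The derivation of eq.~(\ref{rate}) has three ingredients: a classical
variational problem, the semiclassical limit of a determinant, and a change of
gaussian measure. The last is the usual method for gaussian quadratic forms
\cite{bd}. The functional that appears is a phase-space version of one known
for squared Ornstein--Uhlenbeck processes \cite{dryz}, and its relation to the
diagonal Green's function is familiar from the work of Johnson and Moser
\cite{jm}.

We begin with the classical problem. Call a smooth real function $V$ on
$\Sigma$ admissible if $V>\dot u+u^2$ for some smooth real $u$. Admissible
functions form a convex set which contains the positive constants. Along each
trajectory consider the operator
\begin{equation}
{\cal H}_x=-\partial_t^2+V(x_t)
\end{equation}
on $L^2(\mathbb R)$. Since
$-\partial_t^2+\dot u+u^2=(\partial_t-u)^\dagger(\partial_t-u)$, it is bounded
below by a positive constant independent of $x$. As $V$ is bounded, for
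$k^2\ge\max V$ there is a $c>0$ with
\begin{equation}
c\,(-\partial_t^2+k^2)\le{\cal H}_x\le-\partial_t^2+k^2 .
\label{sandwich}
\end{equation}
The diagonal Green's function $g_V(x)={\cal H}_x^{-1}(0,0)$ therefore lies
between $1/2k$ and $1/2kc$.

Along a trajectory, $g_V$ is the product of the two solutions of
${\cal H}_x\varphi=0$ which decay at $\pm\infty$, normalized to unit wronskian.
Their logarithmic derivatives are $v=(\dot g_V\mp1)/2g_V$. Each solves
$\dot v+v^2=V$ for all $t$, and so $|v|\le k$, since otherwise $v$ would blow
up in one direction of time. Averaging the two equations gives
\begin{equation}
V=\dot u+u^2+b^2 ,
\label{ricc}
\end{equation}
with the bounded functions $u=\dot g_V/2g_V$ and $b=1/2g_V$.

Now let $u$ and $b$ be any bounded solution of eq.~(\ref{ricc}), and let $g$ be
any positive function with $g$, $1/g$ and $\dot g$ bounded. The derivative of
$ug$ along the flow has zero average, so
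\begin{equation}
{\cal E}_V(g)\equiv\int d\mu\left[Vg+\frac{1+\dot g^2}{4g}\right]
=\mu(b)+\int d\mu\;g\left[\Big(u-\frac{\dot g}{2g}\Big)^2
+\Big(b-\frac1{2g}\Big)^2\right] .
\label{square}
\end{equation}
Using the pair $u,b$ just constructed, we see that $g_V$ is the unique
minimizer of ${\cal E}_V$, up to sets of measure zero. Call the minimum
$\Lambda(V)$. Using any other pair, we see that
\begin{equation}
\Lambda(V)\ge\mu(b) .
\label{lamb}
\end{equation}
Also, every smooth positive $g$ equals $g_V$ for some admissible $V$: define
$V$ by eq.~(\ref{ricc}) with $u=\dot g/2g$ and $b=1/2g$, so that both squares
vanish. Finally, $\Lambda$ is a minimum of affine functions of $V$. It is
therefore concave, with $g_V$ as a supergradient. Since
$\Lambda(\gamma^2)=\gamma$,
\begin{equation}
\Lambda(V)-\gamma=\int_0^1d\sigma\;\mu\big((V-\gamma^2)\,g_{V_\sigma}\big) ,
\qquad V_\sigma=(1-\sigma)\gamma^2+\sigma V .
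\label{path}
\end{equation}

The quantum counterpart of ${\cal H}_x$ is $K=D^2+\hat V$, acting on the range
of $\Pi$. Let $u$ be the smooth function in the definition of admissibility,
and let $A_u$ be a hermitian observable with this symbol on $\Sigma$. Then
\begin{equation}
0\le(D+iA_u)^\dagger(D+iA_u)=D^2+i[D,A_u]+A_u^2 .
\end{equation}
By (i) and the positivity of $a\mapsto\hat a$, it follows that $K$ is bounded
below by a positive constant for small $\hbar$. Hence
$c(D^2+k^2)\le K\le D^2+k^2$, as in eq.~(\ref{sandwich}). The series
\begin{equation}
K^{-1}=\sum_{j=0}^\infty r^{1/2}\big[r^{1/2}(k^2-\hat V)r^{1/2}\big]^jr^{1/2}
\end{equation}
thus has terms whose trace norms are at most $(1-c)^j\Tr r$. The analogous
series for $g_V$ converges geometrically by eq.~(\ref{sandwich}). Applying
eq.~(\ref{trace}) term by term gives the first of the two limits
\begin{equation}
\frac1\tH\Tr\hat aK^{-1}\to\mu(a\,g_V) ,\qquad
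\frac1\tH\ln\frac{\det K}{\det K_0}\to\Lambda(V)-\gamma .
\label{szego}
\end{equation}
For the second, put $K_\sigma=D^2+\hat V_\sigma$ and integrate
$\partial_\sigma\ln\det K_\sigma=\Tr(\hat V-\gamma^2)K_\sigma^{-1}$. This is
$O(\tH)$ uniformly in $\sigma$, so the first limit and eq.~(\ref{path}) give
the result.

We come now to the probabilities. Rescale the gaussian field $\phi$ so that its
covariance is $K_0^{-1}$, and define a random positive measure by
$m(a)=\phi^\dagger\hat a\phi/\tH$. Let $P$ be the distribution of $\phi$, and
$P_V$ the gaussian distribution with covariance $K^{-1}$. By
eq.~(\ref{szego}),
\begin{equation}
\frac{dP}{dP_V}=\exp\Big\{-\lambda
\big[\Lambda(V)-\gamma-m(V-\gamma^2)+o(1)\big]\Big\} ,
\label{tilt}
\end{equation}
where the $o(1)$ does not depend on $\phi$. We will show that under $P$ the
measure $m$ obeys a large deviation principle with rate
\begin{equation}
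J(m)=\gamma^2m(1)+{\cal F}(m)+\tfrac14{\cal R}(m)-\gamma .
\label{j}
\end{equation}

For the upper bound we need the formula
\begin{equation}
\tfrac14{\cal R}(m)=\sup_b\,\big[\mu(b)-m(b^2)\big] ,
\label{dual}
\end{equation}
where $b$ runs over smooth positive functions. One inequality follows from
$b-wb^2\le1/4w$. For the other, truncate $1/2w$ at a large value, set it to
zero on a $\mu$-null set carrying the singular part of $m$, and approximate it
by smooth positive functions in $L^2(\mu+m)$.

Any smooth $u$ and smooth $b>0$ give an admissible $V$ through
eq.~(\ref{ricc}). By eq.~(\ref{lamb}), the bracket in eq.~(\ref{tilt}) is then
at least
\begin{equation}
\gamma^2m(1)+m(-\dot u-u^2)+\mu(b)-m(b^2)-\gamma+o(1) .
\end{equation}
Apart from the $o(1)$, this is continuous in $m$, and its supremum over $u$ and
$b$ is $J(m)$. (For $\beta=1$, concavity lets us take $u$ odd and $b$ even, so
that $V$ is even.) Every measure $m_0$ thus has a neighborhood whose
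probability decays at any prescribed rate below $J(m_0)$. A finite covering
gives the upper bound for compact sets. The sets $m(1)\le\ell$ are compact,
and eq.~(\ref{tilt}) with $V=\gamma^2/2$ shows that their complements have
rate at least $\gamma^2\ell/2-\gamma$. This extends the bound to all closed
sets.

For the lower bound, first take $m_0=g\mu$ with $g$ smooth and positive, and
choose $V$ with $g_V=g$. Under $P_V$, the mean of $m(a)$ tends to $m_0(a)$ by
eq.~(\ref{szego}), and its variance is
$(2/\beta)\tH^{-2}\Tr(\hat aK^{-1})^2=O(1/\tH)$. So the $P_V$-probability of
any neighborhood of $m_0$ tends to one. Since $\Lambda(V)={\cal E}_V(g)$, the
bracket in eq.~(\ref{tilt}) tends to $J(m_0)$ at $m=m_0$. This gives the lower
bound at such measures.

To reach singular measures such as scars, we must approximate a general $m$
with $J(m)<\infty$ by smooth positive densities without raising $J$
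appreciably. Simple smoothing can fail to do so, because it does not commute
with the flow, and so we average the smoothing along the flow. Let $W_\epsilon$
be the heat semigroup of a metric on $\Sigma$ whose volume measure is $\mu$.
Let $\theta(t)$ be real, smooth and compactly supported, with
$\int\theta^2dt=1$. Define
\begin{equation}
Q_ta=(W_\epsilon a_t)_{-t}\; ,\qquad
m'(a)=\int dt\;\theta(t)^2\,m(Q_ta) .
\end{equation}
The measure $m'$ has a smooth positive density and the same total mass as $m$,
and it tends to $m$ as $\epsilon\to0$. Each $Q_t$ preserves $\mu$ and satisfies
$Q_t(b^2)\ge(Q_tb)^2$. Eq.~(\ref{dual}) then gives
${\cal R}(m')\le{\cal R}(m)$.

To bound ${\cal F}(m')$, put $v=Q_tu$. Then $Q_t\dot u=\partial_tv+\dot v$,
where $\partial_t$ acts on the parameter of $Q_t$ and the dot is still the
derivative along the flow. Integrating by parts in $t$, we find
\begin{align}
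m'(-\dot u-u^2)
&\le\int dt\;m\big(2\theta\theta'v-\theta^2\dot v-\theta^2v^2\big)
\nonumber\\
&=\int_{\theta\ne0}dt\,\Big[\theta^2\,
m\big(-\dot v-(v-\theta'/\theta)^2\big)+\theta'^2\,m(1)\Big]
\nonumber\\
&\le{\cal F}(m)+m(1)\int dt\;\theta'^2 .
\end{align}
The last step uses the fact that $\theta'/\theta$ is constant on $\Sigma$.
Hence $J(m')\le J(m)+m(1)\int\theta'^2dt$. Taking first $\theta$ wide and then
$\epsilon$ small gives the required approximation. (For $\beta=1$ we also
symmetrize $m'$ under time reversal, which cannot raise the convex functional
$J$.) This establishes the rate (\ref{j}).

Finally we return to the eigenfunction. By eq.~(\ref{one}), $\nu_\psi$ is
distributed as $m/m(1)$, with $P$ weighted by $m(1)/\EE m(1)$. This weight has
bounded moments of every order, so by H\"older's inequality it does not change
the upper bound. It is bounded below near any $m\ne0$, so it does not change
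the lower bound either. The level sets of $J$ are compact and exclude $m=0$,
and the map $m\mapsto m/m(1)$ is continuous for $m\ne0$. The contraction
principle \cite{dz} therefore gives $\nu_\psi$ the rate
\begin{equation}
\min_{\ell>0}J(\ell\nu)=\min_{\ell>0}\left\{
\ell\,\big[\gamma^2+{\cal F}(\nu)\big]+\frac{{\cal R}(\nu)}{4\ell}\right\}
-\gamma\; ,
\end{equation}
which is eq.~(\ref{rate}).

All of these results are statements about the ensemble (\ref{model}). They do
not settle Berry's conjecture for a single unperturbed system, and I do not
claim that the rate (\ref{rate}) is the same for other kinds of disorder. For
$n\ge2$, eq.~(\ref{exact}) concerns levels whose separation tends to zero; the
joint distribution at finite separation has not been found here.

\end{document}
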